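\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\minimize}{minimize}

\title{A Short Proof of the Recovery Theorem \\ for Sparse Signals in a General Transform Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A signal that is sparse under an injective linear transform can be recovered from a few random entries by $\ell_1$-norm minimization. Lee, Li, Jin, and Ye established this at a near optimal sampling rate by constructing an inexact dual certificate with the golfing scheme. We give a short, self-contained proof of their theorem that uses no dual certificate and no concentration inequality. The descent cone is generated by a few convex slices, and each new sample raises the minimum of a strongly convex function on what remains of a slice, until nothing remains. The proof also strengthens the theorem. The factors that depend on the conditioning of the transform disappear, only one of the two incoherence conditions is needed, and the logarithm of the failure probability enters the sample complexity additively. A small change in the argument covers noisy measurements.
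\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressed sensing \cite{donoho,crt} concerns the reconstruction of a sparse vector from few linear measurements. Cand\`es, Romberg, and Tao \cite{crt} showed that $\ell_1$-norm minimization recovers a fixed $s$-sparse vector in $\cz^N$ from $O(s\log N)$ random Fourier coefficients. Their proof builds a dual certificate and controls it by combinatorial moment estimates. Cand\`es and Plan \cite{candesplan} obtained the same rate for all isotropic and incoherent measurements by adapting the golfing scheme of Gross \cite{gross}, which builds an approximate certificate from independent batches of samples. Kueng and Gross \cite{kueng} removed the isotropy assumption at the price of a condition number and a second incoherence condition. Alberti and Santacesaria \cite{alberti} extended this result to infinite dimensions.

In imaging, it is usually a transform of the signal that is sparse, and the transform may be redundant. This is the analysis sparsity model \cite{cenr,nam}. Lee, Li, Jin, and Ye \cite{lljy} treated general measurement and sparsifying transforms together by reducing them to one problem: recover $x\in\cz^n$ from $m$ random entries, given that $Tx$ is $s$-sparse for a known injective map $T:\cz^n\to\cz^N$. Their main theorem guarantees exact recovery when $m$ is of order $\mu s\log N$, up to factors that depend on the conditioning of $T$, where $\mu$ is an incoherence parameter. Their proof follows the version of golfing due to Chen and Chi \cite{chenchi}. It consists of a duality lemma with two cases, three estimates derived from matrix and vector Bernstein inequalities, and the construction of the certificate, in which extra batches are drawn and bad batches are discarded.

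Another route is to prove a bound that holds for all sparse vectors at once, but this costs additional logarithms. Rudelson and Zhou \cite{rudelsonzhou} proved a restricted eigenvalue bound for anisotropic measurements with bounded entries from $O(s\log^4 N)$ samples. Recently, Burstein, Iosevich, and Krause \cite{bik} proved the restricted isometry property for $O(s\log(2eN/s)\log(2s))$ random rows of a unitary matrix whose entries have equal modulus. They bound the mistakes of an online predictor by a relative-entropy potential and then count the possible records of mistakes. To our knowledge, every previous proof of the rate $s\log N$ for such measurements, with arbitrary fixed support and signs, constructs a dual certificate.

\subsection{Contributions}

We prove the main theorem of \cite{lljy} by showing directly that the samples exclude every descent direction. Up to scaling, these directions lie in at most $4s+1$ compact convex sets, which we call slices. Each sample intersects a slice with a hyperplane. We follow the point of the remaining set that minimizes a fixed strongly convex function. The next sample is independent of this point, so a second moment computation shows that it tends to displace the point, and strong convexity turns the displacement into an increase of the minimum. Since the function is bounded on the slice, the remaining set is soon empty. The only tools are Taylor's formula, the Cauchy--Schwarz and Markov inequalities, and a union bound.

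The argument shows that $m\geq 20\mu s\log(20s^2N/\eta)$ samples suffice for failure probability $\eta$, for every injective $T$. It also lowers the noise amplification factor in \cite[Theorem~II.3]{lljy}.

Several ingredients are borrowed. The descent cone formulation is standard \cite{chandrasekaran}. Bounding a sum of prediction errors by the range of an entropy or another strongly convex function is a basic technique of online learning \cite{littlestone,shalev}, and \cite{bik} is the closest use of it for subsampled transforms that we know. We verify strong convexity in the $\ell_1$-norm by the usual computation for the entropy \cite{beck,shalev}, applied to a shifted entropy that is also used in online optimization \cite{shao}. Contraction in expectation, one sample at a time, is familiar from the randomized Kaczmarz method \cite{strohmer}. What we add is the slicing of the cone and a potential that is quadratic on the support and entropic off it. Together they give exact recovery with a single logarithm.

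\subsection{Organization}

Section~\ref{sec:main} states the theorem of \cite{lljy} and deduces it from a sharper result, which is proved in Section~\ref{sec:proof}. The proof for noisy measurements is in Section~\ref{sec:noisy}, and Section~\ref{sec:concl} concludes.

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$, and $z[j]$ is the $j$th entry of a vector $z$. The inner product is $\ip{u}{z}=u^*z$, the standard basis vectors are $e_j$, and logarithms are natural. For $J\subset[N]$, the complement is $J^c$, and $\Pi_J$ sets the entries outside $J$ to zero. The vector $\sgn(z)$ has entries $z[j]/|z[j]|$ on the support of $z$ and zeros elsewhere. For a matrix $T$, we denote the spectral norm by $\norm{T}$, the norm from $\ell_p$ to $\ell_q$ by $\norm{T}_{p\to q}$, and the pseudoinverse by $T^\dagger$. We put $\widetilde T=(T^\dagger)^*$.

\section{Recovery Guarantees in a General Transform Domain}
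\label{sec:main}

Throughout, $T:\cz^n\to\cz^N$ is an injective linear map, and $x\in\cz^n$ is a fixed vector such that $Tx$ has at most $s$ nonzero entries, where $s\in[N]$. The multi-set $\Omega=\{\omega_1,\dots,\omega_m\}$ consists of independent indices, each uniform on $[n]$, and $S_\Omega g=(g[\omega_t])_{t=1}^m$. The signal is estimated by solving
\begin{equation}
\label{eq:l1}
\minimize_{g\in\cz^n}\ \norm{Tg}_1 \quad\text{subject to}\quad S_\Omega g=S_\Omega x .
\end{equation}
Following \cite{lljy}, let $\gamma>0$ minimize $\norm{\gamma T^*T-I_n}$, and define the incoherence parameter
\begin{equation}
\label{eq:mu}
\mu=\max_{k\in[n]}\max\left\{n\norm{\gamma^{1/2}Te_k}_\infty^2,\ n\norm{\gamma^{-1/2}\widetilde Te_k}_\infty^2\right\}.
\end{equation}

\begin{theorem}[{Lee, Li, Jin, and Ye \cite[Theorem~II.1]{lljy}}]
\label{thm:lljy}
There is a numerical constant $C$ such that, if
\begin{equation}
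\label{eq:m}
m\geq\frac{C(1+\beta)\mu s}{1-\norm{\gamma T^*T-I_n}}\left[\log N+\log\left(\norm{T}_{1\to2}\norm{T^\dagger}_{2\to\infty}\right)\right],
\end{equation}
then \eqref{eq:l1} has the unique solution $x$ with probability at least $1-e^{-\beta}-3/n$.
\end{theorem}

We prove a sharper statement, in terms of the parameter
\begin{equation}
\label{eq:nu}
\nu=n\,b^2\norm{T}^2,\qquad\text{where } b=\max_{k\in[n]}\norm{\widetilde Te_k}_\infty .
\end{equation}

\begin{theorem}
\label{thm:main}
The program \eqref{eq:l1} has the unique solution $x$ with probability at least
\[
1-20s^2N\exp\left(-\frac{m}{10\nu s}\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
See Section~\ref{sec:proof}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lljy}]
We take $C=120$. The claim is vacuous unless $\beta>0$ and $n\geq4$, and then $N\geq4$ by injectivity. Since $T^*T$ is positive definite, $\norm{\tilde\gamma T^*T-I_n}<1$ for small $\tilde\gamma>0$, and hence also for $\tilde\gamma=\gamma$. Thus $\norm{T}^2<2/\gamma$, which gives $\nu\leq2\mu$. Moreover,
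\begin{equation}
\label{eq:product}
\norm{T}_{1\to2}\norm{T^\dagger}_{2\to\infty}\geq\norm{T^\dagger T}_{1\to\infty}=1 .
\end{equation}
Since $20s^2N\leq N^6$, condition \eqref{eq:m} therefore implies
\[
m\geq120(1+\beta)\mu s\log N\geq10\nu s\left[\beta+\log(20s^2N)\right].
\]
By Theorem~\ref{thm:main}, the failure probability is at most $e^{-\beta}$.
\end{proof}

The bound $\nu\leq2\mu$ uses only the second term in \eqref{eq:mu}, so no incoherence assumption on the columns of $T$ is needed.

Suppose next that we observe the entries of a noisy vector $x^\sharp$. Let $\Omega'$ be the set of distinct elements of $\Omega$, and consider
\begin{equation}
\label{eq:l1noisy}
\minimize_{g\in\cz^n}\ \norm{Tg}_1 \quad\text{subject to}\quad \norm{S_{\Omega'}(g-x^\sharp)}_2\leq\epsilon .
\end{equation}

\begin{theorem}
\label{thm:noisy}
The following holds with probability at least $1-20s^2N\exp(-m/(40\nu s))$. Whenever $\norm{S_{\Omega'}(x-x^\sharp)}_2\leq\epsilon$, every solution $\hat x$ of \eqref{eq:l1noisy} satisfies
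\[
\norm{\hat x-x}_2\leq\frac{\sigma_{\max}(T)}{\sigma_{\min}(T)}\cdot7\sqrt{sn}\;\epsilon .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
See Section~\ref{sec:noisy}.
\end{proof}

\begin{rem}
\rm
Under \eqref{eq:m} with $C=480$, the failure probability in Theorem~\ref{thm:noisy} is at most $e^{-\beta}+3/n$, by the computation above. The bound in \cite[Theorem~II.3]{lljy} has the factor $2+28\sqrt N(3n\norm{T}_{1\to2}\norm{T^\dagger}_{2\to\infty}+1)$ in place of $7\sqrt{sn}$. By \eqref{eq:product} this factor is larger, so that theorem follows as well. We do not treat the restricted-isometry-based and group-sparse variants in \cite{lljy}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

If $x=0$, the claim follows from the injectivity of $T$. Otherwise, let $J$ be the support of $Tx$. The bound on the failure probability increases with $s$, so we may assume that $|J|=s$.

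We work in the range $V$ of $T$. Put $a_t=\widetilde Te_{\omega_t}/b$ for $t\in[m]$. Since $T^\dagger T=I_n$, we have $\ip{a_t}{Th}=h[\omega_t]/b$ for all $h\in\cz^n$, and so $\E|\ip{a_t}{Th}|^2=\norm{h}_2^2/(nb^2)$. By \eqref{eq:nu}, the independent vectors $a_t$ thus satisfy
\begin{equation}
\label{eq:a}
\norm{a_t}_\infty\leq1
\qquad\text{and}\qquad
\E|\ip{a_t}{z}|^2\geq\frac{\norm{z}_2^2}{\nu},\quad\forall z\in V .
\end{equation}

Let $Q(z)=s\norm{\Pi_Jz}_2^2$. We call a compact convex set $K\subset V$ a \emph{slice} if
\begin{equation}
\label{eq:slice}
\norm{\Pi_{J^c}z}_1\leq1
\qquad\text{and}\qquad
1\leq Q(z)\leq2s,\quad\forall z\in K .
\end{equation}
The first lemma says that a few slices account for all descent directions. The second says that the null space of the samples is unlikely to meet a given slice.

\begin{lemma}[Slicing the Descent Cone]
\label{lemma:slices}
There is a family of at most $4s+1$ slices, depending only on $T$ and $x$, such that every nonzero $z\in V$ with $\norm{Tx+z}_1\leq\norm{Tx}_1$ has a positive multiple in one of them.
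\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:slices}]
See Section~\ref{subsec:slices}.
\end{proof}

\begin{lemma}[Missing a Slice]
\label{lemma:miss}
For every fixed slice $K$,
\[
\mathbb{P}\big(\exists z\in K:\ \ip{a_t}{z}=0\ \ \forall t\in[m]\big)\leq2s(N+1)\exp\left(-\frac{m}{10\nu s}\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:miss}]
See Section~\ref{subsec:miss}.
\end{proof}

If $x$ is not the unique solution of \eqref{eq:l1}, then some feasible $g\neq x$ has $\norm{Tg}_1\leq\norm{Tx}_1$. The vector $z=T(g-x)$ is nonzero and orthogonal to every $a_t$, and a multiple of it lies in one of the slices of Lemma~\ref{lemma:slices}. Since $(4s+1)\cdot2s(N+1)\leq20s^2N$, Lemma~\ref{lemma:miss} and a union bound give Theorem~\ref{thm:main}.

It remains to prove the two lemmas. We begin with the potential function used for Lemma~\ref{lemma:miss}.

\subsection{A lemma on the potential function}
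\label{subsec:potential}

Define
\[
R(z)=Q(z)+\sum_{j\notin J}\psi(|z[j]|)-\log(N+1),
\qquad\text{where }\psi(r)=\int_0^r\log(1+Nv)\,dv .
\]

\begin{lemma}[Range and Strong Convexity]
\label{lemma:potential}
Let $K$ be a slice. Then
\begin{equation}
\label{eq:range}
Q(z)-\log(N+1)\leq R(z)\leq Q(z),\quad\forall z\in K .
\end{equation}
If $z$ minimizes $R$ on $K$, then
\begin{equation}
\label{eq:growth}
R(z')\geq R(z)+\tfrac15\norm{z'-z}_1^2,\quad\forall z'\in K .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:potential}]
For $0\leq r\leq1$ we have $0\leq\psi(r)\leq r\log(N+1)$. Together with $\norm{\Pi_{J^c}z}_1\leq1$, this gives \eqref{eq:range}.

At a point of modulus $r>0$, the Hessian of the radial function $\zeta\mapsto\psi(|\zeta|)$ on $\cz=\mathbb{R}^2$ has the eigenvalues $\psi'(r)/r$ and $\psi''(r)$. Since $\psi'$ is concave and $\psi'(0)=0$,
\[
\frac{\psi'(r)}{r}\geq\psi''(r)=\frac{1}{r+1/N}.
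\]
Both eigenvalues tend to $N$ as $r\to0$, so the function is twice continuously differentiable at the origin too. For $y\in K$, put $w_j=1/(2s)$ if $j\in J$ and $w_j=|y[j]|+1/N$ if $j\notin J$. Then $\sum_jw_j\leq\frac12+1+1=\frac52$. By the Cauchy--Schwarz inequality, the second derivative of $R$ at $y$ in a direction $d$ is at least
\[
\sum_{j=1}^N\frac{|d[j]|^2}{w_j}\geq\frac{\norm{d}_1^2}{\sum_jw_j}\geq\frac25\norm{d}_1^2 .
\]
Take $d=z'-z$. The segment from $z$ to $z'$ lies in $K$, and the derivative of $R$ at $z$ in the direction $d$ is nonnegative by minimality. Taylor's formula gives \eqref{eq:growth}.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:slices}}
\label{subsec:slices}

Let $u_0=-\sgn(Tx)$. For every $z$ we have $\norm{Tx+z}_1\geq\norm{Tx}_1-\real\ip{u_0}{z}+\norm{\Pi_{J^c}z}_1$. Hence the vectors in the lemma belong to the closed convex cone
\[
D=\left\{z\in V:\ \norm{\Pi_{J^c}z}_1\leq\real\ip{u_0}{z}\right\}.
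\]
Let $U$ consist of $u_0$ and the $4s$ vectors $\pm\sqrt s\,e_j$ and $\pm\mathrm{i}\sqrt s\,e_j$ with $j\in J$. For $u\in U$, define the closed convex set
\[
K^u=\left\{z\in D:\ \real\ip{u}{z}=1,\ \ \real\ip{u'}{z}\leq1\ \ \forall u'\in U\right\}.
\]
For $z\in K^u$, the inequality constraints give $\norm{\Pi_{J^c}z}_1\leq1$ and $|z[j]|^2\leq2/s$ for $j\in J$, so that $Q(z)\leq2s$. Since $u$ is supported on $J$ and $\norm{u}_2=\sqrt s$, the equality constraint gives $Q(z)\geq1$. Thus $K^u$ is a slice, possibly empty.

A nonzero $z\in D$ has $\Pi_Jz\neq0$, by the definition of $D$. Therefore $\max_{u\in U}\real\ip{u}{z}>0$, and dividing $z$ by this maximum puts it in some $K^u$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lemma:miss}}
\label{subsec:miss}

Let $K_0=K$ and $K_t=\{z\in K_{t-1}:\ \ip{a_t}{z}=0\}$ for $t\in[m]$. Each $K_t$ is a slice, and we must bound $\mathbb{P}(K_m\neq\emptyset)$. The minimum of $R$ on $K_t$ will grow additively while it is below $1$ and multiplicatively afterwards. To treat both stages at once, define
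\[
F(r)=\begin{cases}e^{r-1}, & r\leq1,\\ r, & r\geq1.\end{cases}
\]
This function is positive, increasing, and convex, and $F'(r)=F(r)/\max\{1,r\}$. Put
\[
W_t=\max_{z\in K_t}\frac{1}{F(R(z))},
\]
with $W_t=0$ if $K_t$ is empty. By \eqref{eq:slice} and \eqref{eq:range}, we have $1-\log(N+1)\leq R\leq2s$ on $K$. Hence
\begin{equation}
\label{eq:ends}
W_0\leq N+1,\qquad\text{and}\qquad W_m\geq\frac1{2s}\ \text{ if }K_m\neq\emptyset .
\end{equation}

Condition on $a_1,\dots,a_{t-1}$, and suppose that $K_{t-1}\neq\emptyset$. Let $z$ minimize $R$ on $K_{t-1}$, and set
\[
\xi=\frac{|\ip{a_t}{z}|^2}{5Q(z)} .
\]
By \eqref{eq:slice}, $\norm{z}_1\leq\sqrt{Q(z)}+1\leq2\sqrt{Q(z)}$. Also $Q(z)\leq s\norm{z}_2^2$, and $z$ does not depend on $a_t$. Thus \eqref{eq:a} gives, with the expectation taken over $a_t$,
\begin{equation}
\label{eq:xi}
0\leq\xi\leq1\qquad\text{and}\qquad\E\,\xi\geq\frac1{5\nu s}.
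\end{equation}
Every $z'\in K_t$ satisfies $\norm{z'-z}_1\geq|\ip{a_t}{z'-z}|=|\ip{a_t}{z}|$. So \eqref{eq:growth}, applied to $K_{t-1}$, shows that
\begin{equation}
\label{eq:gain}
R(z')\geq R(z)+\xi\,Q(z),\quad\forall z'\in K_t .
\end{equation}
Since $F$ is increasing and convex, and $Q(z)\geq\max\{1,R(z)\}$ by \eqref{eq:slice} and \eqref{eq:range}, it follows that
\[
F(R(z'))\geq F(R(z))+F'(R(z))\,\xi\,Q(z)\geq(1+\xi)F(R(z)),\quad\forall z'\in K_t .
\]
Whether or not $K_t$ is empty, we obtain
\[
W_t\leq\frac{W_{t-1}}{1+\xi}\leq\left(1-\frac\xi2\right)W_{t-1}.
\]
By \eqref{eq:xi}, the conditional expectation of $W_t$ is at most $e^{-1/(10\nu s)}W_{t-1}$. This also holds when $K_{t-1}$ is empty, since both sides are then zero. Iterating, and using \eqref{eq:ends} with Markov's inequality, we conclude that
\[
\mathbb{P}(K_m\neq\emptyset)\leq2s\,\E W_m\leq2s(N+1)\exp\left(-\frac{m}{10\nu s}\right).
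\]
This proves Lemma~\ref{lemma:miss}, and with it Theorems~\ref{thm:main} and~\ref{thm:lljy}. \hfill$\square$

\begin{rem}
\rm
The distribution of the measurements entered only through independence and \eqref{eq:a}. For general distributions, $W_t$ is measurable because it is upper semicontinuous in $(a_1,\dots,a_t)$. Taking $V=\cz^N$, the bound of Theorem~\ref{thm:main} therefore holds for ordinary $\ell_1$-norm minimization with independent copies of any measurement vector $a$ such that $\norm{a}_\infty^2\leq M$ and $\E aa^*\succeq\lambda I_N$, with $\nu=M/\lambda$. In particular, the main theorem of Kueng and Gross \cite{kueng} holds without its second incoherence condition, which they suspected could be relaxed.
\end{rem}

\section{Proof of Theorem~\ref{thm:noisy}}
\label{sec:noisy}

As before, we may assume that $x\neq0$ and $|J|=s$. Let $\tau=1/(2\sqrt{\nu s})$ and $r_+=\max\{r,0\}$. In Section~\ref{subsec:miss}, change the definitions of $K_t$ and $\xi$ to
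\[
K_t=\{z\in K_{t-1}:\ |\ip{a_t}{z}|\leq\tau\}
\qquad\text{and}\qquad
\xi=\frac{(|\ip{a_t}{z}|-\tau)_+^2}{5Q(z)} .
\]
Each $K_t$ is still a slice, and $0\leq\xi\leq1$. Inequality \eqref{eq:gain} still holds, because $\norm{z'-z}_1\geq(|\ip{a_t}{z}|-\tau)_+$ for $z'\in K_t$. By the triangle inequality in $L^2$, \eqref{eq:a}, and $Q(z)\geq1$,
\[
\left(\E(|\ip{a_t}{z}|-\tau)_+^2\right)^{1/2}\geq\sqrt{\frac{Q(z)}{\nu s}}-\tau\geq\frac12\sqrt{\frac{Q(z)}{\nu s}} .
\]
Thus $\E\,\xi\geq1/(20\nu s)$, and the rest of the argument applies with $40\nu s$ in place of $10\nu s$. With the probability stated in the theorem, every point $z$ of every slice in Lemma~\ref{lemma:slices} therefore has $\max_t|\ip{a_t}{z}|>\tau$. These points have $\norm{z}_2^2\leq3$ by \eqref{eq:slice}, so they satisfy
\begin{equation}
\label{eq:conic}
\norm{z}_2\leq2\sqrt{3\nu s}\,\max_{t\in[m]}|\ip{a_t}{z}| .
\end{equation}

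Let $h=\hat x-x$. Since $x$ is feasible for \eqref{eq:l1noisy}, we have $\norm{Tx+Th}_1\leq\norm{Tx}_1$. By Lemma~\ref{lemma:slices} and homogeneity, \eqref{eq:conic} holds for $z=Th$. Feasibility of both $x$ and $\hat x$ gives $|\ip{a_t}{Th}|=|h[\omega_t]|/b\leq2\epsilon/b$ for all $t$. Hence, by \eqref{eq:nu},
\[
\sigma_{\min}(T)\norm{h}_2\leq\norm{Th}_2\leq\frac{4\sqrt{3\nu s}\,\epsilon}{b}=4\sqrt{3sn}\,\sigma_{\max}(T)\,\epsilon .
\]
The theorem follows because $4\sqrt3<7$. \hfill$\square$

\section{Conclusion}
\label{sec:concl}

We derived the recovery theorem of Lee, Li, Jin, and Ye from a one-step inequality for a strongly convex potential on slices of the descent cone. The proof needs only a bound on the entries of the measurement vectors and a lower bound on their covariance on the range of the transform. For this reason, redundant and non-unitary transforms require no separate treatment, and $O(\mu s\log(N/\eta))$ samples suffice for failure probability $\eta$ for every injective transform.

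\end{document}
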